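\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\Fq{\mathbb{F}_q}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\K{\mathbb{K}}
\newcommand\bfX{\mathbf{X}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\PC{\mathsf{PC}}
\newcommand\ps[2]{\langle #1,#2\rangle}
\newcommand\mon[2]{\chi^{\langle #1,#2\rangle}}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\wt}{wt}

\title{Projective toric codes via independence of characters}
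\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projective toric code of a lattice polytope $P$ evaluates the sections of the divisor of $P$ at all the $\Fq$-points of its toric variety. J.~Nardi computed the dimension of this code and bounded its minimum distance by reducing lattice points modulo $q-1$, one face at a time. We give short proofs of both theorems, starting from the definition of the code. The first follows from Dedekind's lemma, applied to the monoid of Cox coordinates of rational points. The second follows from the first by exhibiting a triangular family of vectors. The distance bound turns out to need no surjectivity assumption, and both theorems extend to all full-dimensional lattice polytopes in every characteristic.
\end{abstract}

\noindent\emph{Keywords:} Evaluation codes, toric variety, lattice polytope, characters, footprint bound.

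\noindent\emph{Mathematics Subject Classification 2020:} 94B27, 14M25, 14G50, 52B20.

\bigskip

The toric codes of J.~P.~Hansen \cite{Hansen} are spanned by the values on $(\Fq^*)^N$ of the Laurent monomials with exponents in a lattice polytope $P\subset\R^N$. D.~Ruano \cite{Ruano} showed that their dimension is the number of classes of lattice points of $P$ modulo $q-1$. J.~Nardi \cite{Nardi} lengthened these codes by using all the rational points of the toric variety $\bfX_P$. She proved two main theorems on the resulting \emph{projective toric code} $\PC_P$. One gives a monomial basis of the code and the kernel of the evaluation map \cite[Th.~3.5]{Nardi}. The other bounds the minimum distance by a count of lattice points in an auxiliary polytope \cite[Th.~5.2]{Nardi}. The present paper gives simpler proofs of both (Th.~\ref{DIM} and Th.~\ref{DIST}).

For the dimension, the proof in \cite{Nardi} cuts $\bfX_P$ into torus orbits, parametrizes the rational points of each orbit through a Hermite normal form, and applies Ruano's theorem to the diagonal blocks of the evaluation matrix. The closest work to ours is a second proof, due to M.~\c{S}ahin \cite{Sahin}. He passes from $\bfX_P$ to a quotient of the whole affine space of Cox coordinates. The rational points of this quotient form a monoid, so their vanishing ideal is binomial, and he describes its generators by means of a cell decomposition and lattice ideals. His setting has a torsion-free class group, and rational points are represented there by tuples with entries in $\Fq$. That monoids have binomial vanishing ideals goes back to D.~Eisenbud and B.~Sturmfels \cite{ES}. A.~Tochimani and R.~H.~Villarreal \cite{TV} derive it from Dedekind's lemma.

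We keep from these works the idea of enlarging the set of points to a monoid, and the use of Dedekind's lemma. Our monoid consists of all the tuples over $\overline{\F}_q$ whose orbit is stable under Frobenius. It is read off from the definition of a rational point, so the points never have to be listed, and torsion in the class group causes no trouble (see Sec.~\ref{sec:torsion}). One direct computation then tells which monomials agree on this monoid (Lem.~\ref{same}). No decomposition into orbits, normal form or ideal is needed, and neither is Ruano's theorem.

For the minimum distance, \cite{Nardi} follows the footprint method \cite{GH,BDG}, as does later work on weighted projective spaces \cite{CNS,NSJ}. The zeroes of a section are counted through a quotient of the Cox ring, whose dimension is estimated with Gr\"obner bases. This requires a degree in which the evaluation map is surjective. We count the non-zero coordinates of a codeword instead, by producing independent vectors supported on them. This is the principle of the Feng--Rao bound \cite{FR}, in the form given by H.~E.~Andersen and O.~Geil \cite{AG}. Here it takes a few lines, and surjectivity plays no role.

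Sections \ref{sec:var} and \ref{sec:code} set up the code as in \cite{Nardi}, and Sections \ref{sec:dim} and \ref{sec:dist} prove the two theorems. These proofs do not depend on the last two sections, which remove the standing hypotheses of \cite{Nardi} and give examples.

\section{Polytopes and their toric varieties}\label{sec:var}

We write $\K=\overline{\F}_q$. Tuples are multiplied coordinatewise, and $t^m=\prod_j t_j^{m_j}$, with $0^0=1$. Our reference for toric varieties is \cite{CLS}.

\subsection{Facets and monomials}

Let $P\subset\R^N$ be a full-dimensional convex lattice polytope with $r$ facets. The letter $F$ always denotes a facet, $u_F\in\Z^N$ is its primitive inner normal vector, and $D_F$ is the corresponding divisor on $\bfX_P$.

Each point $m\in P$ lies in the relative interior $Q^\circ$ of exactly one face $Q$. A facet contains $m$ if and only if it contains $Q$, and these facets cut out $Q$ in $P$. This gives the following.

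\begin{fact}\label{faces}
Two points of $P$ lie in the relative interior of the same face if and only if they lie on the same facets.
\end{fact}

To a divisor $D=\sum a_FD_F$ we attach the polytope and the monomials
\[
P_D=\{m\in\R^N \mid \ps{m}{u_F}+a_F\ge 0 \text{ for all } F\},\qquad
\mon{m}{D}=\prod_F X_F^{\ps{m}{u_F}+a_F}\quad (m\in P_D\cap\Z^N).
\]
The space $L(D)$ is the $\Fq$-span of these monomials. \textbf{From now on, $D$ is the divisor of $P$}, that is, $F$ is cut out in $P=P_D$ by $\ps{m}{u_F}+a_F=0$. Thus $X_F$ divides $\mon{m}{D}$ exactly when $m\notin F$.

\subsection{The quotient presentation}\label{sec:quot}

Consider the group homomorphism
\[
\pi:(\K^*)^r\to(\K^*)^N,\qquad \pi(y)=\Big(\prod_F y_F^{\ps{e_j}{u_F}}\Big)_{1\le j\le N},
\]
where $e_1,\dots,e_N$ is the canonical basis, and put $G=\ker\pi$. With $a=(a_F)_F$, we have
\begin{equation}\label{torus}
\mon{m}{D}(y)=y^a\,\pi(y)^m \qquad\text{for } y\in(\K^*)^r.
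\end{equation}
The map $\pi$ is onto. Indeed, the $u_F$ span $\mathbb{Q}^N$, so for each $j$ we can write $ce_j=\sum c_Fu_F$ with integers $c_F$ and $c\geq1$. Then $\pi((s^{c_F})_F)=(1,\dots,s^c,\dots,1)$ with $s^c$ in position $j$, and every element of $\K^*$ is a $c$-th power.

Let $\cZ\subset\K^r$ be the common zero set of the monomials $\prod_{F\not\ni v}X_F$, where $v$ runs through the vertices of $P$. The standing hypotheses of \cite{Nardi} are:
\begin{itemize}
\item[(H1)] every vertex of $P$ lies on exactly $N$ facets;
\item[(H2)] at every vertex, the normal vectors of these $N$ facets have determinant prime to $q$.
\end{itemize}
They serve to identify the points of $\bfX_P$ with the $G$-orbits in $\K^r\setminus\cZ$, following D.~Cox \cite{Cox}, and the code is defined in \cite{Nardi} in terms of these orbits. We assume (H1) and (H2) until Sec.~\ref{sec:general}, for this purpose only.

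\section{The projective toric code of a polytope}\label{sec:code}

\subsection{Definition of the code}

An orbit is an $\Fq$-point when Frobenius preserves it. In other words, $\bfX_P(\Fq)$ is the set of $G$-orbits in $S\setminus\cZ$, where
\[
S=\{x\in\K^r \mid x^q=gx \text{ for some } g\in G\}.
\]

\begin{definition}\label{code}
For each $p=Gx\in\bfX_P(\Fq)$, fix a vertex $v$ with $\mon{v}{D}(x)\ne0$, which exists since $x\notin\cZ$. For $f\in L(D)$, put $f(p)=f(x)/\mon{v}{D}(x)$. The code $\PC_P$ is the image of the linear map
\[
\ev_P: f\in L(D)\longmapsto (f(p))_{p\in\bfX_P(\Fq)}.
\]
\end{definition}

By \eqref{torus}, $f(gx)=g^af(x)$ for all $g\in G$ and $f\in L(D)$. Hence $f(p)$ does not depend on the choice of $x$ in its orbit. Replacing $x$ by $x^q$ gives $f(p)^q=f(p)$, so $f(p)\in\Fq$.

\begin{remark}
In \cite{Nardi}, $f$ is evaluated at a representative with $x_F=1$ for $F\not\ni v$. Our denominator equals $1$ there, so the definitions agree. Other representatives multiply the coordinates by non-zero constants, which changes neither the kernel nor the weights.
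\end{remark}

\subsection{Rational points as a monoid}

Since $G$ is a group, $S$ is a monoid under coordinatewise multiplication. It contains $\{0,1\}^r$, on which $x^q=x$. It also contains $\pi^{-1}((\Fq^*)^N)$, on which $x^{q-1}\in G$. The next lemma says that the extra points in $S\cap\cZ$ do not matter.

\begin{lemma}\label{kernel}
A polynomial $f\in L(D)$ lies in $\ker\ev_P$ if and only if it vanishes on $S$.
\end{lemma}

\begin{proof}
By definition, $\ev_P(f)=0$ if and only if $f$ vanishes on $S\setminus\cZ$. So it is enough to see that each $\mon{m}{D}$ vanishes on $\cZ$. Let $Q$ be the face with $m\in Q^\circ$, and $v$ a vertex of $Q$. Every facet containing $m$ contains $v$, so $\prod_{F\not\ni v}X_F$ divides $\mon{m}{D}$.
\end{proof}

A \emph{character} of $S$ is a multiplicative map $\psi:S\to\K$ with $\psi(1,\dots,1)=1$. Every monomial defines one. We recall the classical proof of the following lemma.

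\begin{lemma}[Dedekind]\label{dedekind}
Distinct characters of $S$ are linearly independent.
\end{lemma}

\begin{proof}
Otherwise, take a shortest relation $\sum_{i=1}^s\lambda_i\psi_i=0$ with non-zero coefficients. Then $s\ge2$, and $\psi_1(z)\ne\psi_2(z)$ for some $z\in S$. Evaluate the relation at $zx$ and subtract $\psi_1(z)$ times its value at $x$. This gives the shorter non-trivial relation $\sum_{i=2}^s\lambda_i(\psi_i(z)-\psi_1(z))\psi_i=0$.
\end{proof}

\section{Dimension}\label{sec:dim}

\begin{definition}[\cite{Nardi}]
For $m,m'\in P\cap\Z^N$, write $m\sim_P m'$ if $m$ and $m'$ lie in the relative interior of the same face and $m-m'\in(q-1)\Z^N$. A \emph{projective reduction} $\Red(P)$ is a set of representatives for $\sim_P$. We denote by $\overline m\in\Red(P)$ the representative of $m$.
\end{definition}

\begin{theorem}[{\cite[Th.~3.5]{Nardi}}]\label{DIM}
For any projective reduction $\Red(P)$,
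\[
\ker\ev_P=\Span\{\mon{m}{D}-\mon{\overline m}{D} \mid m\in P\cap\Z^N\},
\]
and the vectors $\ev_P(\mon{m}{D})$ with $m\in\Red(P)$ form a basis of $\PC_P$. In particular, $\dim\PC_P=\#\Red(P)$.
\end{theorem}

In view of the previous section, we only have to decide when two monomials give the same character.

\begin{lemma}\label{same}
The monomials $\mon{m}{D}$ and $\mon{m'}{D}$ agree on $S$ if and only if $m\sim_Pm'$.
\end{lemma}

\begin{proof}
Suppose that they agree on $S$. Since they agree on $\{0,1\}^r$, they involve the same variables, so $m$ and $m'$ lie on the same facets. Since they agree on $\pi^{-1}((\Fq^*)^N)$ and $\pi$ is onto, \eqref{torus} gives $t^m=t^{m'}$ for all $t\in(\Fq^*)^N$. As $\Fq^*$ is cyclic of order $q-1$, this means that $m-m'\in(q-1)\Z^N$. By Fact~\ref{faces}, $m\sim_Pm'$.

Conversely, suppose that $m$ and $m'$ lie on the same facets and that $m-m'=(q-1)w$ with $w\in\Z^N$. Then $\ps{w}{u_F}=0$ for $F\ni m$. Take $x\in S$, with $x^q=gx$ and $g\in G$. If $x_F=0$ for some $F\not\ni m$, both monomials vanish at $x$. Otherwise $x_F^{q-1}=g_F$ for all $F\not\ni m$, and
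\[
\frac{\mon{m}{D}(x)}{\mon{m'}{D}(x)}
=\prod_{F\not\ni m}x_F^{(q-1)\ps{w}{u_F}}
=\prod_{F}g_F^{\ps{w}{u_F}}=\pi(g)^w=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Th.~\ref{DIM}]
We have $L(D)=V\oplus W$, where $V$ is spanned by the monomials indexed by $\Red(P)$ and $W$ by the differences $\mon{m}{D}-\mon{\overline m}{D}$. By Lem.~\ref{same}, every element of $W$ vanishes on $S$, while the monomials spanning $V$ give distinct characters. By Lem.~\ref{dedekind}, no non-zero element of $V$ vanishes on $S$. Lem.~\ref{kernel} now shows that $\ker\ev_P=W$, so $\ev_P$ maps $V$ isomorphically onto $\PC_P$.
\end{proof}

\section{Minimum distance}\label{sec:dist}

Fix a total order $<$ on $\Z^N$ that is compatible with addition. Let $\Red_<(P)$ be the projective reduction formed by the smallest element of each class.

Let $P'$ be a lattice polytope with the same normal fan as $P$, and let $D'$ be its divisor. The two polytopes have the same vectors $u_F$ and the same $G$, $S$ and $\cZ$, so their codes are indexed by the same points. As in \cite[Sec.~4]{Nardi}, the notation $P'-P$ stands for
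\[
P'-P=P_{D'-D}=\{w\in\R^N\mid w+P\subseteq P'\}.
\]

\begin{theorem}\label{DIST}
For every lattice polytope $P'$ with the same normal fan as $P$,
\[
d(\PC_P)\ \ge\ \min_{m\in\Red_<(P)}\#\big((m+P'-P)\cap\Red_<(P')\big).
\]
\end{theorem}

Nardi's bound \cite[Th.~5.2]{Nardi} is the case where $P'$ is \emph{$P$-surjective}, meaning that in addition $P\subseteq P'$ and $\ev_{P'}$ is onto.

\begin{proof}
By Th.~\ref{DIM}, a non-zero word of $\PC_P$ is a scalar multiple of some $c=\ev_P(f)$ with
\[
f=\mon{m}{D}+\sum_{k<m}\lambda_k\mon{k}{D}\qquad\text{and}\qquad m\in\Red_<(P).
\]
By the same theorem, the vectors $\varepsilon_b=\ev_{P'}(\mon{b}{D'})$ with $b\in\Red_<(P')$ are linearly independent, and $\ev_{P'}(\mon{l}{D'})=\varepsilon_{\overline l}$ for every $l\in P'\cap\Z^N$. Here the bar denotes the representative in $\Red_<(P')$.

Put $B=(m+P'-P)\cap\Red_<(P')$. For $b\in B$, the product $\mon{b-m}{D'-D}f$ is a multiple of $f$ lying in $L(D')$, and
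\[
\ev_{P'}\big(\mon{b-m}{D'-D}f\big)=\varepsilon_b+\sum_{k<m}\lambda_k\,\varepsilon_{\overline{b+k-m}},
\qquad\text{where }\ \overline{b+k-m}\le b+k-m<b .
\]
These $\#B$ vectors have distinct leading terms $\varepsilon_b$, so they are linearly independent. They vanish wherever $c$ does, so they lie in a space whose dimension is the weight $\wt(c)$. Hence $\wt(c)\ge\#B$.
\end{proof}

\section{Arbitrary lattice polytopes}\label{sec:general}

We now drop (H1) and (H2). Points of $\bfX_P$ may then no longer correspond to single $G$-orbits, so we describe the code on affine charts. The variety $\bfX_P$ is glued from the charts $U_v=\Spec\Fq[M_v]$, where $v$ is a vertex and
\[
M_v=\{w\in\Z^N\mid \ps{w}{u_F}\ge0\text{ for all }F\ni v\}.
\]
A point of $U_v$ is a monoid homomorphism $\gamma:M_v\to(\K,\cdot)$, and it is rational when its values lie in $\Fq$. In the standard trivialization over $U_v$, the section $\mon{m}{D}$ takes the value $\gamma(m-v)$ at $\gamma$. Choosing a chart for each rational point defines $\ev_P$ and $\PC_P$.

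Cox's map $\rho:\K^r\setminus\cZ\to\bfX_P$ is the morphism extending $\pi$ which sends a tuple $x$ with $\mon{v}{D}(x)\neq0$ to the point
\[
\rho(x):w\longmapsto\prod_Fx_F^{\ps{w}{u_F}}
\]
of $U_v$. The value of $f\in L(D)$ at this point is $f(x)/\mon{v}{D}(x)$, in agreement with Def.~\ref{code}. In particular, the section $f$ vanishes at $\rho(x)$ if and only if $f(x)=0$.

\begin{proposition}
For every full-dimensional lattice polytope $P$ and every $q$, we have $\rho(S\setminus\cZ)=\bfX_P(\Fq)$. Consequently, Th.~\ref{DIM} and Th.~\ref{DIST} hold without \textup{(H1)} and \textup{(H2)}.
\end{proposition}

\begin{proof}
The map $\rho$ is $G$-invariant and commutes with Frobenius, so $\rho(S\setminus\cZ)\subseteq\bfX_P(\Fq)$.

For the other inclusion, we carry out over $\Fq$ the usual argument behind the orbit--cone correspondence \cite[Sec.~3.2]{CLS}. Let $\gamma:M_v\to\Fq$ be a rational point. Let $I$ be the set of facets $F\ni v$ such that $\ps{w}{u_F}=0$ whenever $\gamma(w)\ne0$, and put
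\[
\Lambda=\{w\in\Z^N\mid\ps{w}{u_F}=0\text{ for all }F\in I\}.
\]
Then $\gamma$ vanishes on $M_v\setminus\Lambda$. For each $F\ni v$ outside $I$, pick $w\in M_v$ with $\gamma(w)\neq0$ and $\ps{w}{u_F}>0$, and let $w_0$ be the sum of these elements. We have $\gamma(w_0)\neq0$.

For $w\in\Lambda$ and any large integer $k$, both $kw_0+w$ and $kw_0-w$ lie in $M_v$, and the product of their images under $\gamma$ is $\gamma(w_0)^{2k}\ne0$. The quotient $\gamma(kw_0+w)/\gamma(w_0)^k$ does not depend on $k$. It therefore defines a homomorphism $\Lambda\to\Fq^*$ which agrees with $\gamma$ on $M_v\cap\Lambda$. Since $\Z^N/\Lambda$ is torsion-free, $\Lambda$ is a direct summand of $\Z^N$, so this homomorphism has the form $w\mapsto t^w$ with $t\in(\Fq^*)^N$.

Choose $y\in\pi^{-1}(t)$ and replace its coordinates indexed by $I$ with $0$. The resulting tuple $x$ is the product of $y$ and an element of $\{0,1\}^r$, so $x\in S$. Moreover $\mon{v}{D}(x)\ne0$, and $\rho(x)$ equals $w\mapsto t^w$ on $M_v\cap\Lambda$ and $0$ elsewhere. Thus $\rho(x)=\gamma$.

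It follows that $\ev_P(f)=0$ if and only if $f$ vanishes on $S\setminus\cZ$, and that a multiple of $f$ vanishes at every rational point where $f$ does. Apart from linearity, the proofs of Lem.~\ref{kernel}, Th.~\ref{DIM} and Th.~\ref{DIST} use nothing else about the evaluation maps.
\end{proof}

\section{Examples}

\subsection{A weighted projective plane}

We revisit the triangle $P=\Conv((0,0),(1,0),(-2,3))$ over $\F_4$ from \cite[Sec.~6.1]{Nardi}, with the lexicographic order. Its variety is $\mathbb{P}(1,1,3)$, and a lattice point $(i,j)$ of $\lambda P$ gives the monomial $X^{j}Y^{3i+2j}Z^{\lambda-i-j}$. The five lattice points of $P$ are pairwise inequivalent, so $Z$, $Y^3$, $XY^2$, $X^2Y$, $X^3$ give a basis of the code.

The set $\Red_<(5P)$ corresponds to the $21$ monomials
\[
X^{15-b-3c}Y^bZ^c\quad(0\le b,c\le3),\qquad Y^{15},\quad Y^9Z^2,\quad Y^6Z^3,\quad Y^3Z^4,\quad Z^5 .
\]
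The five basis monomials divide respectively $16$, $8$, $8$, $12$ and $16$ of them. Th.~\ref{DIST} thus gives $d(\PC_P)\ge8$, as found in \cite{Nardi}. Equality holds, because $XY(X+Y)$ is non-zero only at the eight points $(1:y:z)$ with $y\notin\{0,1\}$.

\subsection{Why coordinates in $\Fq$ are not enough}\label{sec:torsion}

Take $P=\Conv((3,0),(0,3),(-3,-3))$ over $\F_4$. Its normal vectors are $(-1,-1)$, $(2,-1)$ and $(-1,2)$. Both (H1) and (H2) hold, but these vectors span a sublattice of index $3$, so the class group has torsion.

The points $(2,1)$ and $(1,2)$ are not congruent modulo $3$, so their codewords are independent by Th.~\ref{DIM}. Yet their monomials $X_2^6X_3^3$ and $X_2^3X_3^6$ agree on all of $\F_4^3$. They are separated by $x=(0,\zeta,1)$, where $\zeta\in\K^*$ has order $9$. This tuple lies in $S$, since $x^4=gx$ with $g=(\zeta^6,\zeta^3,1)\in G$. Hence $S$ cannot be replaced by $\Fq^r$ in Lem.~\ref{same}, even under the hypotheses of \cite{Nardi}.

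\end{document}
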